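\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{itheorem}{Theorem}
\newtheorem{icorollary}[itheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newcommand{\A}{\mathscr A}
\newcommand{\X}{\mathcal X}
\newcommand{\Pc}{\mathcal P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\JW}{{}^JW}
\newcommand{\pf}{\mathfrak p}
\newcommand{\uf}{\mathfrak u}
\newcommand{\xt}{\tilde x}
\newcommand{\yt}{\tilde y}
\newcommand{\der}{\mathrm{der}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Fil}{Fil}
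\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\title{Ekedahl-Oort and Newton strata for Shimura varieties\\ of PEL type with deep level at $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the theorem of Viehmann and Wedhorn on the Ekedahl-Oort strata of PEL Shimura varieties from hyperspecial level $G(\Zp)$ to every open subgroup $K$ of $G(\Zp)$, for every unramified prime $p$. The strata of the normalized model of level $K$ are indexed by a Weyl group element $w$ together with a $K$-orbit of parabolic subgroups. Each stratum is non-empty, quasi-affine, of dimension $\ell(w)$, and smooth up to a universal homeomorphism. The closure relations combine the order of Viehmann and Wedhorn with incidence in the Tits building. There is a parallel result for Newton strata. For modular curves one recovers the description of Katz and Mazur.

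The main step is to compute exactly the monodromy of the Tate module on the universal deformation of an arbitrary $p$-divisible group with PEL structure.
\end{abstract}

\section*{Introduction}

\subsection*{Starting point: Good reduction and the modular curve}
Let $\mathscr D$ be a PEL datum of type A or C which is unramified at $p$, let $G$ be its reductive group over $\Zp$, and let $\A$ be Kottwitz's moduli space, with geometric special fiber $\A_0$. Viehmann and Wedhorn prove the following (\cite{VW}, Theorems 2, 3 and 6).
\begin{enumerate}
\item[(1)] The Ekedahl-Oort strata $\A_0^w$, indexed by a subset $\JW$ of the Weyl group, are non-empty, smooth, quasi-affine and of pure dimension $\ell(w)$.
\item[(2)] One has $\overline{\A_0^w}=\bigcup_{w'\preceq w}\A_0^{w'}$ for an explicit partial order $\preceq$.
\item[(3)] Every $p$-divisible group with $\mathscr D$-structure over an algebraically closed field comes from a point of $\A_0$. In particular no Newton stratum $\mathcal N_b$, $b\in B(G,\mu)$, is empty.
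\end{enumerate}
These results have since been carried over to Shimura varieties of Hodge and abelian type (\cite{Zh}, \cite{SZ}, \cite{KMS}). Madapusi and Youcis \cite{MY} also treat exceptional types for large $p$. He and Rapoport \cite{HR} and Shen, Yu and Zhang \cite{SYZ} obtain versions for parahoric level. In all these works the level at $p$ is at worst parahoric.

For modular curves the picture is known at every level. By Katz and Mazur (\cite{KM}, Chapter 13), the special fiber at full level $p^n$ is topologically a union of Igusa curves indexed by $\mathbb P^1(\ZZ/p^n)$, all of which pass through each supersingular point. Harris and Taylor \cite{HT} give a similar description for unitary groups of signature $(1,n-1)$ at a split prime. Both rest on Drinfeld level structures, and hence on $p$-divisible groups of dimension one.

\subsection*{Main results}
Our aim is to prove (1)--(3) at arbitrarily deep level, for all the data and all the primes considered in \cite{VW}, including $p=2$.

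For an open subgroup $K\subseteq G(\Zp)$ let $\A_K$ be the normalization of $\A$ in the covering of level $K$ of its generic fiber. Models of this kind are studied by Lan \cite{Lan}. The break points at which the Newton polygon of $x\in\A_0$ touches the Hodge polygon define a conjugacy class of parabolic subgroups of $G$ over $\Zp$. This class depends only on the Ekedahl-Oort type $w$ of $x$, and we call it $\Pc_w$. The set $K\backslash\Pc_w$ is finite. Two $K$-orbits of parabolic subgroups are called \emph{incident} if they have members containing a common Borel subgroup. To each point of $\A_K$ over $\A_0^w$ we attach an element $\pi\in K\backslash\Pc_w$, and we denote by $\A_K^{w,\pi}$ the locus with invariants $(w,\pi)$.

\begin{itheorem}\label{T1}
Let $K\subseteq G(\Zp)$ be open, $w\in\JW$, and $\pi\in K\backslash\Pc_w$.
\begin{enumerate}
\item[(1)] $\A_K^{w,\pi}$ is locally closed, non-empty, quasi-affine, and of pure dimension $\ell(w)$.
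\item[(2)] The morphism $\A_K^{w,\pi}\to\A_0^w$ is a finite universal homeomorphism followed by a finite \'etale covering. Thus $\A_K^{w,\pi}$ is universally homeomorphic to a smooth scheme.
\item[(3)] The closure of $\A_K^{w,\pi}$ is the union of the $\A_K^{w',\pi'}$ such that $w'\preceq w$ and $\pi'$ is incident with $\pi$.
\end{enumerate}
\end{itheorem}

The case $K=G(\Zp)$ is the theorem of \cite{VW}, which we use as an input. For smaller $K$ we do not claim that the reduced strata themselves are smooth.

Theorem~\ref{T1} is deduced from a local result. Let $\xt$ be a geometric point of characteristic $p$ of $\A_\infty=\varprojlim\A_K$, lying over $x\in\A_0^w$. Its stabilizer $\Gamma(\xt)\subseteq G(\Zp)$ is the monodromy group of the Tate module on the generic fiber of the universal deformation of $x$. The Hodge-Newton filtration shows that it lies in a parabolic subgroup $P\in\Pc_w$. Let $H_P\subseteq P$ be generated by the unipotent radical and by those $\Qp$-simple factors of the derived group of a Levi subgroup on which $\mu$ is not central. Let $Z$ be the (abelian) image of Galois on the Tate module of the canonical lift of a $\mu$-ordinary point. Precise definitions are in Section~\ref{S5}.

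\begin{itheorem}\label{T2}
Up to conjugation, $\Gamma(\xt)=H_P(\Zp)\cdot Z$.
\end{itheorem}

In particular the monodromy group depends only on the Newton point of $x$, and also only on its Ekedahl-Oort type. It contains $G^{\der}(\Zp)$ if the two polygons meet only at their end points.

The closest earlier result is due to Lau \cite{Lau}. For a bi-infinitesimal $p$-divisible group of height $h$ without additional structure he shows that the monodromy group is $\mathrm{GL}_h(\Zp)$, by reduction to one-dimensional groups (for which see also \cite{Str}). Chen \cite{Ch} studies the connected components of Rapoport-Zink towers. There the base is a whole Rapoport-Zink space, whereas here it is the formal neighborhood of a single point.

Our proof has three steps. We first treat $\mu$-ordinary points by means of isogenies. Next we use the purity theorem of Vasiu and Zink \cite{VZ} to show that a monodromy invariant parabolic modulo $p$ forces the polygons to touch. The rest is group theory, together with purity of the branch locus.

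For Newton strata we obtain the following refinement of (3). We write $\Pc_b$ for the class of parabolic subgroups attached to the points of $\mathcal N_b$, and $\mathcal N_{b,K}^\pi\subseteq\A_K$ for the locus over $\mathcal N_b$ with invariant $\pi$.

\begin{itheorem}\label{T3}
Let $b\in B(G,\mu)$ and $\pi\in K\backslash\Pc_b$. Every $p$-divisible group with $\mathscr D$-structure in the isogeny class $b$ over an algebraically closed field occurs at a point of $\mathcal N_{b,K}^\pi$. The closure of $\mathcal N_{b,K}^\pi$ consists of the points over $\overline{\mathcal N_b}$ whose invariant is incident with $\pi$.
\end{itheorem}

The closures $\overline{\mathcal N_b}$ were determined by Hamacher \cite{Ha}. That non-basic strata at deep level decompose along a parabolic subgroup is an idea of Boyer and of Harris and Taylor, developed further by Mantovan \cite{Man} and Shen \cite{Sh}. What we add is the exact shape of the pieces and the way they are glued.

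In the Siegel case the results read as follows.

\begin{icorollary}\label{C4}
Let $\A$ be the moduli space of principally polarized abelian varieties of dimension $g$ with a full level structure prime to $p$. Let $K$ be the principal congruence subgroup of level $p^n$, and let $k$ be algebraically closed of characteristic $p$.
\begin{enumerate}
\item[(1)] The $k$-points of $\A_K$ over an abelian variety $A$ correspond bijectively to the surjections $\varphi\colon(\ZZ/p^n)^{2g}\to A[p^n](k)$ for which $N=(\ker\varphi)^\perp$ is totally isotropic.
\item[(2)] The strata are indexed by the pairs $(w,N)$, where $N$ is a totally isotropic direct summand whose rank is the $p$-rank of $w$. The stratum $(w',N')$ lies in the closure of $(w,N)$ if and only if $w'\preceq w$ and $N'\subseteq N$.
\item[(3)] Over a connected component of $\A_0$, the irreducible components of the special fiber of $\A_K$ are the loci $\{N\subseteq L\}$, one for each Lagrangian direct summand $L$. Their common intersection is the locus of $p$-rank zero.
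\end{enumerate}
\end{icorollary}

These results also apply to other models. If $\mathscr B$ is normal, flat over $\Zp$, proper over $\A$, and has the same generic fiber as $\A_K$, then $\mathscr B\to\A_K\to\A$ is the Stein factorization. So Theorem~\ref{T2} identifies the set of connected components of each geometric fiber of $\mathscr B\to\A$ in characteristic $p$ with $K\backslash G(\Zp)/H_P(\Zp)Z$.

\medskip
\noindent\emph{Notation.} Throughout, $k$ is an algebraically closed extension of $\overline{\mathbb F}_p$. The unipotent radical of a parabolic subgroup $P$ is $U_P$. Locally closed subsets carry their reduced structure. Dieudonn\'e theory is covariant.

\section{Integral models of deep level}

\subsection{The moduli space and its coverings}
We keep the setting of \cite{VW}, Section 1. Thus $\mathscr D$ comprises a semisimple $\mathbb Q$-algebra $B$ with involution $*$, an order $O_B$, and a self-dual $\Zp$-lattice $\Lambda$, and $G$ is the group of $O_B$-linear symplectic similitudes of $\Lambda$. It is reductive and quasi-split, and $G^{\der}$ is simply connected. We take the level away from $p$ sufficiently small and regard $\A$ as a smooth quasi-projective scheme over $W(\overline{\mathbb F}_p)$. Let $A$ be the universal abelian scheme.

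Over the generic fiber, the $O_B$-linear symplectic similitudes $\Lambda/p^n\Lambda\to A[p^n]$ form a $G(\ZZ/p^n)$-torsor. Let $\A_n$, for $n\ge1$, be the normalization of $\A$ in this torsor. It is finite over $\A$. The group $G(\Zp)$ acts on $\A_\infty:=\varprojlim\A_n$, and $\A_K=K\backslash\A_n$ for large $n$. The morphism $\A_\infty\to\A_K$ is integral and surjective, and its geometric fibers are the $K$-orbits.

The \emph{inertia group} $\Gamma(\xt)$ of a geometric point $\xt$ of $\A_\infty$ is its stabilizer in $G(\Zp)$. It is closed and depends only on the underlying point. Since fixed loci are closed, inertia groups grow under specialization.

\subsection{Inertia and monodromy}
For $x\in\A_0(k)$ let $R_x\cong W(k)[[t_1,\dots,t_r]]$ be the complete local ring of $\A\otimes W(k)$ at $x$. By the Serre-Tate theorem it is the universal deformation ring of $X=A_x[p^\infty]$ with its $\mathscr D$-structure. We write $\X$ for the universal deformation. A geometric point of $\A_\infty\times_\A\Spec R_x[1/p]$ is a pair $(s,\alpha)$, where $s$ is a geometric point of $\Spec R_x[1/p]$ and $\alpha\colon\Lambda\to T_p\X_s$ is a trivialization.

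\begin{lemma}\label{mono}
The points $\xt\in\A_\infty(k)$ over $x$ correspond equivariantly to the connected components of $\A_\infty\times_\A\Spec R_x$. If $(s,\alpha)$ lies on the component of $\xt$, then $\Gamma(\xt)$ is the image of $\pi_1(\Spec R_x[1/p],s)$ acting on $\Lambda$ via $\alpha$. Every geometric point $\yt$ of that component satisfies $\Gamma(\yt)\subseteq\Gamma(\xt)$.
\end{lemma}

\begin{proof}
The morphism $\Spec R_x\to\A$ is regular, so $\A_n\times_\A\Spec R_x$ is normal. Being finite over $R_x$, it is a disjoint union of spectra of local domains, one for each point of $\A_n(k)$ over $x$. Their generic fibers are the connected components of the $G(\ZZ/p^n)$-torsor over $R_x[1/p]$. The stabilizer of such a component is the monodromy group, and it contains the stabilizer of any point of the corresponding local scheme. Now pass to the limit.
\end{proof}

\subsection{Parabolic subgroups and flags}
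Let $\pf$ run through the primes over $p$ of the center of $B$. The $\pf$-component of $O_B\otimes\Zp$ is a matrix algebra over an unramified ring $O_\pf$. By Morita equivalence, $\Lambda$ yields free $O_\pf$-modules $\Lambda_\pf$ of rank $n_\pf$, and $X$ yields $p$-divisible groups $X_\pf$ with $O_\pf$-action, of $O_\pf$-height $n_\pf$. The polarization identifies the objects for $\pf^*$ with the duals of those for $\pf$.

Fix a Borel subgroup of $G$ and a maximal torus in it, and let $\Delta$ be the set of simple relative roots. In each of the linear, unitary and symplectic cases one has
\[
\Delta=\{(\pf,i)\ ;\ 0<i<n_\pf\}\big/\bigl((\pf,i)\sim(\pf^*,n_\pf-i)\bigr).
\]
Two distinct roots are adjacent in the Dynkin diagram if they have representatives $(\pf,i)$ and $(\pf,i\pm1)$. For $\Xi\subseteq\Delta$ let $P_\Xi$ be the standard parabolic subgroup whose standard Levi subgroup $M_\Xi$ has simple roots $\Xi$. Its conjugates are said to have \emph{type} $\Xi$. They are the stabilizers of the self-dual systems of flags of direct summands $\Lambda_\pf^i\subset\Lambda_\pf$ of rank $i$, for $(\pf,i)\notin\Xi$, and they form a single $G(\Zp)$-orbit. The same description holds over $\Fp$.

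\section{The Hodge-Newton filtration}

\subsection{Contact points}
Fix $\pf$, and write $O=O_\pf$, $n=n_\pf$ and $f=[O:\Zp]$. For $x\in\A_0(k)$ the Dieudonn\'e module of $X_\pf$ decomposes as $D=\bigoplus_{\tau\in\ZZ/f}D_\tau$, where each $D_\tau$ has rank $n$ and $FD_\tau\subseteq D_{\tau+1}$. We have $\Lie X_\pf=D/VD$. The dimension $d_\tau$ of its $\tau$-component is prescribed by the determinant condition. The map $F\colon D_\tau\to D_{\tau+1}$ has $d_\tau$ elementary divisors $1$ and $n-d_\tau$ elementary divisors $p$.

For $0\le i\le n$ let $\nu(i)$ be the sum of the $i$ smallest Newton slopes of $F^f$ on $D_\tau$, and put
\[
h(i)=\sum_\tau\max(0,i-d_\tau).
\]
These are the (convex) Newton and Hodge polygons, and they have the same end points. The maps
\begin{equation}\label{phi}
\phi_\tau=p^{-\max(0,i-d_\tau)}\,{\textstyle\bigwedge^i}F\colon\ {\textstyle\bigwedge^i}D_\tau\to{\textstyle\bigwedge^i}D_{\tau+1}
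\end{equation}
are integral, and the smallest slope of their composite over all $\tau$ is $\nu(i)-h(i)$. Hence $\nu(i)\ge h(i)$, \emph{with equality if and only if this composite is not nilpotent modulo $p$}.

The following conditions on $(\pf,i)$ are invariant under duality, and so define subsets of $\Delta$:
\[
\Delta_\mu=\{(\pf,i)\ ;\ h\text{ has no break at }i\},\qquad
\Theta(x)=\{(\pf,i)\ ;\ \nu(i)>h(i)\}.
\]
Note that $h$ has a break at $i$ if and only if $d_\tau=i$ for some $\tau$. We write $P_\mu=M_\mu U_\mu$ for $P_{\Delta_\mu}$. For $\Theta\subseteq\Delta$ we put
\[
\Theta^0=\{\alpha\in\Delta_\mu\ ;\ \alpha\text{ is neither in }\Theta\text{ nor adjacent to an element of }\Theta\}.
\]

\begin{lemma}\label{theta}
Let $\Theta=\Theta(x)$.
\begin{enumerate}
\item[(1)] $\Theta$ is constant on each Newton stratum and on each Ekedahl-Oort stratum. It grows under specialization.
\item[(2)] No connected component of $\Theta$ is contained in $\Delta_\mu$.
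\item[(3)] One has $(\pf,i)\notin\Theta\cup\Theta^0$ if and only if $\nu(i)=h(i)$ and $\nu$ has a break at $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For two points of the same Ekedahl-Oort stratum the Dieudonn\'e modules can be identified so that the Frobenius maps differ by an $O_B$-linear automorphism congruent to $1$ modulo $p$ (\cite{VW}, Remark 7.1). This does not change the $\phi_\tau$ modulo $p$. Constancy on Newton strata is clear, and the last assertion follows from Grothendieck's specialization theorem.

(2) If $h$ is linear between two points of contact, then $\nu\le h$ there by convexity, so $\nu=h$ there.

(3) Suppose that $\nu(i)=h(i)$. Then
\[
\nu(i-1)+\nu(i+1)-2\nu(i)\ \ge\ h(i-1)+h(i+1)-2h(i)\ \ge\ 0.
\]
The left side vanishes if and only if $\nu=h$ at $i\pm1$ and $h$ has no break at $i$.
\end{proof}

The set of parabolic subgroups of type $\Theta(x)\cup\Theta(x)^0$ is the set denoted by $\Pc_w$ or $\Pc_b$ in the introduction.

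The point $x$ is $\mu$-ordinary if and only if $\Theta(x)=\emptyset$, and then $\Theta(x)^0=\Delta_\mu$. The $\mu$-ordinary locus is open and non-empty, so it meets the dense Ekedahl-Oort stratum. By Lemma~\ref{theta}(1) it contains that stratum, and hence all generic points of $\A_0$.

\subsection{Lifting the filtration}
The next result is known in various forms (\cite{Mo}, \cite{MV}, \cite{Sh}). We include the short proof of the form that we need.

\begin{proposition}\label{HN}
Suppose that $\nu(i)=h(i)$ and that $\nu$ has a break at $i$. Then $X_\pf$ has a direct factor $X_\pf^i$ of $O$-height $i$ which carries the $i$ smallest slopes, and $\dim(\Lie X_\pf^i)_\tau=\min(i,d_\tau)$. This factor lifts uniquely to an $O$-stable $p$-divisible subgroup $\X_\pf^i\subset\X_\pf$ over $R_x$. As $(\pf,i)$ varies, the $\X_\pf^i$ form a self-dual system of flags.
\end{proposition}

\begin{proof}
The Hodge polygon of $F^f$ on $D_\tau$ lies between $h$ and $\nu$, so it passes through the given break point of $\nu$. By Katz's decomposition theorem (\cite{Ka}, Theorem 1.6.1), the corresponding slope decomposition of the isocrystal splits each $D_\tau$. This gives $X_\pf^i$. The numbers $d_\tau'=\dim(\Lie X_\pf^i)_\tau$ satisfy $d'_\tau\le\min(i,d_\tau)$ and $\sum_\tau(i-d'_\tau)=\nu(i)=h(i)$. Hence $d'_\tau=\min(i,d_\tau)$.

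Let $S'\to S$ be a square-zero surjection of Artinian quotients of $R_x$, and suppose that the subgroup has been lifted to $S$. Evaluating crystals on $S'$ gives a direct summand $\mathbb D^i\subset\mathbb D$, and $\X_\pf$ gives a Hodge filtration $\Fil\subset\mathbb D$. The map $\mathbb D^i_\tau\to\mathbb D_\tau/\Fil_\tau$ is split injective if $d_\tau\ge i$ and surjective if $d_\tau\le i$, because this holds over $k$. In both cases its kernel is a direct summand lifting the Hodge filtration of the subgroup. By Grothendieck-Messing theory the subgroup lifts uniquely to $S'$. Passing to the limit gives $\X_\pf^i$.

A homomorphism of $p$-divisible groups over $R_x$ that vanishes over $k$ is zero. So the $\X_\pf^i$ are nested and self-dual, since the $X_\pf^i$ are.
\end{proof}

\begin{definition}
Let $\xt\in\A_\infty(k)$ lie over $x$, and let $(s,\alpha)$ be on the component of $\xt$. We define $P(\xt)\subseteq G$ as the stabilizer of the flags $\alpha^{-1}(T_p\X^i_{\pf,s})$.
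\end{definition}

This is a parabolic subgroup of type $\Theta(x)\cup\Theta(x)^0$. The flags come from local systems on $\Spec R_x[1/p]$, so $P(\xt)$ is independent of $(s,\alpha)$. Moreover
\begin{equation}\label{upper}
\Gamma(\xt)\subseteq P(\xt)(\Zp),\qquad P(g\xt)=gP(\xt)g^{-1}\quad\text{for }g\in G(\Zp).
\end{equation}

\section{The $\mu$-ordinary case}

\subsection{The canonical lift}
We recall Moonen's construction \cite{Mo}. Let $x$ be $\mu$-ordinary. By Proposition~\ref{HN}, each $X_\pf$ is the product of its isoclinic parts. In a part of $O$-height $r$, every component of the Lie algebra has dimension $0$ or $r$. Dividing $F$ by $p$ in the components of the first kind gives a unit root crystal. Hence the part is isomorphic to $Y^r$, where $Y$ has $O$-height one and is determined by $\mathscr D$ and the slope. We have $\mathrm{End}_O(Y)=O$.

By Grothendieck-Messing theory, $Y^r$ with its $O$-action has exactly one deformation over any base, and isomorphisms between such groups lift. So the product of the lifts to $W(k)$ of the isoclinic parts has a $\mathscr D$-structure. It is the \emph{canonical lift} $X^{\mathrm{can}}$.

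Call a trivialization $\alpha$ of $T_pX^{\mathrm{can}}$ \emph{standard} if it identifies the stabilizer of the slope filtration with $P_\mu$ and the stabilizer of the slope decomposition with $M_\mu$. Such trivializations exist. The Galois group of $\Frac W(k)$ acts on each isoclinic summand through an $O^\times$-valued character, which depends only on $Y$. Its image is therefore a closed subgroup
\[
Z\subseteq\text{center of }M_\mu(\Zp)
\]
that is independent of $x$ and $\alpha$. It is independent of $k$ too, because the lift of $Y$ is defined over $W(\overline{\mathbb F}_p)$.

\subsection{Monodromy at a $\mu$-ordinary point}

\begin{proposition}\label{ord}
If $x$ is $\mu$-ordinary and $P(\xt)=P_\mu$, then $\Gamma(\xt)=U_\mu(\Zp)Z$.
\end{proposition}

\begin{proof}
Write $U=U_\mu$, $M=M_\mu$ and $R=R_x$. The group $U(\Zp)Z$ is normal in $P_\mu(\Zp)$. So it suffices to compute the monodromy group $\Gamma$ with the canonical lift as base point and with a standard $\alpha$.

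By Tate's full faithfulness theorem (\cite{Ta}, Theorem 4), any two pairs $(X^{\mathrm{can}},\alpha)$ with $\alpha$ standard are isomorphic. Hence $\Gamma$ is the same for all $\mu$-ordinary $x\in\A_0(k)$ and all standard $\alpha$. It contains $Z$. It is contained in $U(\Zp)Z$, because the graded pieces of the filtration of $\X$ are constant. Thus $\Gamma=NZ$ with $N=\Gamma\cap U(\Zp)$, and we must show that $N=U(\Zp)$.

\smallskip
\emph{Step 1. If $\gamma\in\Gamma$, $m\in M(\Qp)$ and $m^{-1}\gamma m\in G(\Zp)$, then $m^{-1}\gamma m\in\Gamma$.}

After scaling $m$ we have $\Lambda\subseteq m\Lambda\subseteq p^{-c}\Lambda$, where $-c$ is the valuation of the multiplier of $m$. Let $R'$ be the normalization of $R$ in the connected covering of $\Spec R[1/p]$ given by the open subgroup $\Gamma'=\Gamma\cap mG(\Zp)m^{-1}$. It is a complete normal local domain with residue field $k$.

Over $R'[1/p]$ the lattice $m\Lambda$ defines an $O_B$-stable maximal isotropic subgroup $C\subseteq A[p^c]$. Let $\mathcal S$ be the closure of the corresponding section in the projective $R'$-scheme of finite locally free subgroups of $A[p^c]$. Over $\mathcal S$ the universal subgroup is still $O_B$-stable and maximal isotropic, and the quotient satisfies the determinant condition, because $\mathcal S$ is flat over $\Zp$. So $A/C$ is an $\mathcal S$-point of $\A$.

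At a $k$-point of the closed fiber of $\mathcal S$, the group $X/C$ is again $\mu$-ordinary. Thus $C$ is a product of kernels of $O$-linear isogenies $Y^r\to Y^r$, that is, of matrices over $O$ dividing $p^c$. There are only finitely many such kernels. Hence $\mathcal S\to\Spec R'$ is finite and birational, and so it is an isomorphism.

We obtain a deformation $\X/C$ over $R'$ of a $\mu$-ordinary point $x'$. It is induced by a homomorphism $R_{x'}\to R'$. At the base point it is the product of its isoclinic parts, hence the canonical lift, and $\alpha\circ m$ is a standard trivialization. Its monodromy group $m^{-1}\Gamma'm$ is therefore contained in $\Gamma$.

\smallskip
\emph{Step 2.} The abelianization of $U(\Qp)$ is a direct sum $\bigoplus_{\beta\in\Delta\setminus\Delta_\mu}\uf_\beta$, where the split center of $M$ acts on $\uf_\beta$ through $\beta$. \emph{We claim that $N$ has non-zero image in each $\uf_\beta$.}

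Let $\beta=(\pf,i)$, and let $a<i<b$ be the neighboring vertices of the polygon $h$, end points included. Suppose that $N$ has zero image in $\uf_\beta$. Then the Tate module of $\X_\pf^b/\X_\pf^a$ is the direct sum of its two graded pieces. By Tate's theorem, $\X_\pf^b/\X_\pf^a$ is constant over $R$.

Choose $\tau$ with $d_\tau=i$. In the $\tau$-component, the Lie algebra of $X_\pf$ is the Dieudonn\'e space of $X_\pf^i$, and the Hodge filtration is that of the complementary factor. A deformation over $k[\varepsilon]$ is described in this component by a linear map $\Fil_\tau\to\Lie_\tau$. The induced deformation of $X_\pf^b/X_\pf^a$ is described by its block from $X_\pf^b/X_\pf^i$ to $X_\pf^i/X_\pf^a$.

In the linear and unitary cases the polarization pairs this component with a different one, so the map can be chosen freely. In the symplectic case $(a,i,b)=(0,n/2,n)$, and any symmetric map is allowed. In all cases the block can be made non-zero. This contradicts constancy.

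\smallskip
\emph{Step 3.} Choose $t$ in the center of $M(\Qp)$ with $tU(\Zp)t^{-1}\subseteq U(\Zp)$ and $t^rut^{-r}\to1$ for all $u\in U(\Qp)$. Put
\[
\tilde N=\{u\in U(\Qp)\ ;\ t^rut^{-r}\in N\text{ for all large }r\}.
\]
By Step 1 this subgroup is normalized by $M(\Qp)$, and $\tilde N\cap U(\Zp)=N$. Its image $\mathfrak n$ in $\bigoplus\uf_\beta$ is an $M(\Qp)$-stable $\Zp$-submodule.

For each $\beta$, some central element of $M(\Qp)$ acts on $\uf_\beta$ by a negative power of $p$ and trivially on the other summands. With Step 2 this shows that $\mathfrak n\cap\uf_\beta$ is a non-zero $\Qp$-subspace. But $\uf_\beta$ is an irreducible representation of $M_{\Qp}$. Indeed, over $\overline{\mathbb Q}_p$ it is the sum of the irreducible representations whose lowest weights are the absolute simple roots over $\beta$, and these are distinct and permuted transitively by Galois. As $M(\Qp)$ is Zariski dense, $\mathfrak n\supseteq\uf_\beta$.

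So $\tilde N$ surjects onto the abelianization of the nilpotent group $U(\Qp)$. Therefore $\tilde N=U(\Qp)$ and $N=U(\Zp)$.
\end{proof}

\section{Subgroups of the universal deformation}

Now let $x\in\A_0(k)$ be arbitrary, let $R=R_x$, and fix $\xt$ over $x$.

\begin{construction}\label{gen}
Let $k'$ be an algebraic closure of $\Frac(R/p)$. The Frobenius lift $t_l\mapsto t_l^p$ on $R$ yields a homomorphism $j\colon R\to W(k')$ lifting $R\to k'$. Choose $(s,\alpha)$ on the component of $\xt$ such that $s$ lies over the generic point of $W(k')$. By integrality, $(s,\alpha)$ specializes to a $k'$-point $\yt$ of this component.

The point $\yt$ lies over a generic point of $\A_0$, so it is $\mu$-ordinary. The group $P(\yt)$ is the stabilizer of the flags given by the slope filtration of $j^*\X$. By Lemma~\ref{mono}, Proposition~\ref{ord} and \eqref{upper},
\[
U_{P(\yt)}(\Zp)\subseteq\Gamma(\yt)\subseteq\Gamma(\xt)\subseteq P(\xt)(\Zp).
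\]
By Lemma~\ref{inc}, $P(\xt)$ and $P(\yt)$ contain a common Borel subgroup. After translating $\xt$ by an element of $G(\Zp)$ we may, and do, assume that both are standard. Then $\Gamma(\yt)=U_\mu(\Zp)Z$.
\end{construction}

We will use the following theorem of Vasiu and Zink (\cite{VZ}, Corollary 4). If $(S,\mathfrak m)$ is a regular local ring of mixed characteristic and of dimension at least two, with $p\notin\mathfrak m^p$, then every $p$-divisible group on the punctured spectrum extends to $S$. Since $R/p$ is regular, the condition $p\notin\mathfrak m^p$ holds at all points of $\Spec R/p$, also for $p=2$. By noetherian induction, $p$-divisible groups on $\Spec R$ extend across closed subsets of $\Spec R/p$ that have codimension at least two in $\Spec R$.

The determinants in the next proof are the partial degrees familiar from the theory of canonical subgroups (compare \cite{Fa}).

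\begin{proposition}\label{irr}
Let $Q$ be a parabolic subgroup of $G_{\Fp}$ such that $Q(\Fp)$ contains the reduction of $\Gamma(\xt)$. Then the type of $Q$ contains $\Theta(x)$.
\end{proposition}

\begin{proof}
Let $(\pf,i)$ be outside the type of $Q$. We have to show that $\nu(i)=h(i)$. The member of dimension $i$ of the flag of $Q$ in $\Lambda_\pf/p$ is invariant under monodromy. It defines an $O$-stable subgroup $C\subset\X_\pf[p]$ over $R[1/p]$.

The schematic closure of $C$ is flat over an open set containing the generic point of $\Spec R/p$. By the theorem just recalled, $\X_\pf/C$ extends to a $p$-divisible group $\X'$ over $R$. As $R$ is normal, the $O$-action extends, and so do the isogenies
\[
u\colon\X_\pf\to\X',\qquad u'\colon\X'\to\X_\pf,\qquad u'u=p.
\]
The $R$-modules $\Lie_\tau$ of $\X_\pf$ and of $\X'$ have the same rank, since $u$ identifies them after inverting $p$. The same holds for the Hodge filtrations $\Fil_\tau$.

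\smallskip
\emph{Claim. If $d_\tau\ge i$, then $u$ is bijective on $\Fil_\tau$. If $d_\tau\le i$, then $u'$ is bijective on $\Lie_\tau$.}

The determinants in question divide a power of the prime element $p$ of $R$. So it suffices to prove the claim after applying $j$. Since $U_\mu(\Fp)\subseteq Q(\Fp)$, Lemma~\ref{inc} shows that the flags of $Q$ and of $P_\mu$ are nested. Hence $j^*C$ lies between the $p$-torsion subgroups of two consecutive steps of the slope filtration of $j^*\X_\pf$. The quotient of these two steps is a power of a group of $O$-height one.

It follows that $j^*C=\mathcal Y[p]$ for an $O$-stable $p$-divisible subgroup $\mathcal Y\subseteq j^*\X_\pf$ of $O$-height $i$, with $(\Lie\mathcal Y)_\tau$ of rank $\min(i,d_\tau)$. The isogeny $u$ is multiplication by $p$ on $\mathcal Y$ and the identity on the quotient. For $u'$ it is the other way round. If $d_\tau\ge i$, then $\mathcal Y$ has $\Fil_\tau=0$. If $d_\tau\le i$, then the quotient has $\Lie_\tau=0$. This proves the claim.

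\smallskip
We now pass to the closed point. Let $\bar D=D/pD$, and let $N\subset\bar D$ be the kernel of $u$, which is also the image of $u'$. It is stable under $F$ and $V$. The two groups have the same numbers $d_\tau$, so $\dim N_\tau$ is independent of $\tau$, and hence equal to $i$. The Hodge filtration in $\bar D$ is $\ker F=\operatorname{im}V$. By the claim,
\[
N_\tau\cap\ker F=0\ \text{ if }d_\tau\ge i,\qquad N_\tau+(\ker F)_\tau=\bar D_\tau\ \text{ if }d_\tau\le i.
\]
So $F$ has rank $\min(i,d_\tau)$ on $N_\tau$.

Lift $N_\tau$ to a direct summand $L\subset D_\tau$, and let $L'\subset D_{\tau+1}$ be the saturation of $FL$. Since $VL'\subseteq L$, we have $pL'\subseteq FL$. Therefore $L'/FL$ has length $\max(0,i-d_\tau)$, and the map $\phi_\tau$ of \eqref{phi} sends $\bigwedge^iL$ onto $\bigwedge^iL'$.

We have $L'/pL'=N_{\tau+1}$. Indeed, if $d_\tau\ge i$, both sides equal $FN_\tau$. If $d_\tau\le i$, both are contained in $V^{-1}(N_\tau)$, which has dimension $d_\tau+(i-d_\tau)=i$.

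Thus $\phi_\tau$ maps the line $\bigwedge^iN_\tau$ onto the line $\bigwedge^iN_{\tau+1}$ for every $\tau$. The composite of the $\phi_\tau$ is not nilpotent modulo $p$, and so $\nu(i)=h(i)$.
\end{proof}

\section{The inertia groups}\label{S5}

Let $\Theta\subseteq\Delta$ have no connected component contained in $\Delta_\mu$, and let $P=P_{\Theta\cup\Theta^0}$. One recovers $\Theta$ from $P$ as the union of those components of its type that are not contained in $\Delta_\mu$. We define
\[
H_P=M_\Theta^{\der}\,U_P,\qquad\Gamma_P=H_P(\Zp)\,Z.
\]
As $\Theta$ and $\Theta^0$ are orthogonal, $H_P$ is normal in $P$, and $P/H_P$ is a quotient of $M_{\Theta^0}\subseteq M_\mu$. So $Z$ is central modulo $H_P$, and $\Gamma_P$ is a closed normal subgroup of $P(\Zp)$. We may therefore define $H_P$ and $\Gamma_P$ for all conjugates of $P$ by conjugation. The precise form of Theorem~\ref{T2} is as follows.

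\begin{theorem}\label{inertia}
For every $\xt\in\A_\infty(k)$ one has $\Gamma(\xt)=\Gamma_{P(\xt)}$.
\end{theorem}

\begin{proof}
We normalize $\xt$ as in Construction~\ref{gen}, and write $\Gamma$, $P$, $H$, $\Theta$ for $\Gamma(\xt)$, $P(\xt)$, $H_P$, $\Theta(x)$. Thus $U_\mu(\Zp)Z\subseteq\Gamma\subseteq P(\Zp)$.

Apply Lemma~\ref{finite} to the reduction $\bar\Gamma$ of $\Gamma$. We get orthogonal sets $\Delta_0\subseteq\Delta_\mu$ and $\Delta_1$ such that $\bar\Gamma$ lies in a parabolic subgroup of type $\Delta_0\cup\Delta_1$. By Proposition~\ref{irr}, $\Theta\subseteq\Delta_0\cup\Delta_1$. Each connected component of $\Theta$ lies in $\Delta_0$ or in $\Delta_1$, and Lemma~\ref{theta}(2) excludes the first case. Hence $\Theta\subseteq\Delta_1$ and $\Delta_0\subseteq\Theta^0$.

Lemma~\ref{finite} now shows that $\bar\Gamma\supseteq gH(\Fp)g^{-1}$ for some $g\in G(\Fp)$. As $\bar\Gamma\subseteq P(\Fp)$, Lemma~\ref{inc} gives $g\in P(\Fp)$. Thus $\bar\Gamma\supseteq H(\Fp)$. By Lemma~\ref{lift}, $\Gamma\supseteq H(\Zp)$, and so $\Gamma\supseteq\Gamma_P$.

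For the other inclusion, consider a finite quotient of $\Gamma/\Gamma_P$. It defines a connected Galois covering of $\Spec R[1/p]$. The inertia groups of this covering along the prime $pR$ are the conjugates of the image of $\Gamma(\yt)=U_\mu(\Zp)Z\subseteq\Gamma_P$, so they are trivial. By Zariski-Nagata purity the covering extends to an \'etale covering of the regular scheme $\Spec R$. Since $R$ is strictly henselian, it is trivial. Hence $\Gamma=\Gamma_P$.
\end{proof}

\section{The strata and their closures}

\subsection{Decomposition of a stratum}
Let $S\subseteq\A_0$ be a locally closed subset on which $\Theta(x)$ has a constant value $\Theta$. Let $\Pc$ be the set of parabolic subgroups of type $\Theta\cup\Theta^0$, and let $S_\infty$ and $S_K$ be the preimages of $S$ in $\A_\infty$ and $\A_K$.

Let $\xt$ be a geometric point of $S_\infty$ and let $P\in\Pc$. If $\Gamma_P$ fixes $\xt$, then $U_P(\Zp)\subseteq P(\xt)(\Zp)$, and so $P=P(\xt)$ by Lemma~\ref{inc}. The converse holds by Theorem~\ref{inertia}. Therefore
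\[
S_\infty^P:=\{\xt\in S_\infty\ ;\ P(\xt)=P\}
\]
is the fixed locus of $\Gamma_P$ in $S_\infty$, and in particular it is closed. Its image in $S_K$ depends only on the $K$-orbit $\pi$ of $P$. We denote this image by $S_K^\pi$. For $S=\A_0^w$ and $S=\mathcal N_b$ this defines $\A_K^{w,\pi}$ and $\mathcal N_{b,K}^\pi$.

\begin{proposition}\label{struct}
The $S_K^\pi$, for $\pi\in K\backslash\Pc$, form a partition of $S_K$ into open and closed subsets. The morphism $S_K^\pi\to S$ is a finite universal homeomorphism followed by a finite \'etale covering of degree
\[
\bigl[P(\Zp):(K\cap P(\Zp))\,\Gamma_P\bigr],\qquad P\in\pi.
\]
In particular it is surjective.
\end{proposition}

\begin{proof}
The $S_K^\pi$ are closed because $S_\infty\to S_K$ is integral. They are disjoint because its fibers are $K$-orbits. They cover $S_K$ and are finite in number, so they are open.

By \eqref{upper} and Theorem~\ref{inertia}, $P(\Zp)/\Gamma_P$ acts simply transitively on each geometric fiber of $S_\infty^P\to S$. Choose $n$ such that $K$ contains the principal congruence subgroup of level $p^n$, and let $T$ be the image of $S_\infty^P$ in $\A_n$. Let $\Omega$ be the quotient of $P(\ZZ/p^n)$ by the image of $\Gamma_P$. Since $T$ is reduced, $\Omega$ acts on $T$, and it acts simply transitively on the geometric fibers over $S$.

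So $T\to\Omega\backslash T$ is an \'etale $\Omega$-torsor, and $\Omega\backslash T\to S$ is a finite universal homeomorphism. By the topological invariance of the \'etale site, $T$ is the pullback of an \'etale $\Omega$-torsor $I\to S$.

Let $\Omega_K$ be the image of $K\cap P(\Zp)$ in $\Omega$. The morphisms from $\Omega_K\backslash T$ to $S_K^\pi$ and to $\Omega_K\backslash I$ are finite and bijective on geometric points. As $\Omega_K\backslash I$ is \'etale over $S$, the second factors through the first, again by topological invariance. This gives the required factorization $S_K^\pi\to\Omega_K\backslash I\to S$.
\end{proof}

\subsection{Closure relations}

\begin{proposition}\label{clos}
The closure of $S_\infty^P$ in $\A_\infty$ consists of the points $\xt_1$ over $\overline S$ such that $P(\xt_1)$ and $P$ contain a common Borel subgroup. The closure of $S_K^\pi$ consists of the points over $\overline S$ whose $K$-orbit of parabolic subgroups is incident with $\pi$.
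\end{proposition}

\begin{proof}
Put $P_1=P(\xt_1)$. If $\xt_1$ lies in the closure, it lies over $\overline S$ and is fixed by $\Gamma_P$. So $U_P(\Zp)\subseteq P_1(\Zp)$, and Lemma~\ref{inc} gives a common Borel subgroup.

Conversely, let $\xt_1$ lie over $x_1\in\overline S$, and suppose that $P_1$ and $P$ contain a common Borel subgroup. Choose $x\in S$ specializing to $x_1$. By going up, and since $G(\Zp)$ is transitive on fibers, some $\xt$ over $x$ specializes to $\xt_1$. By the first part, $P(\xt)$ and $P_1$ contain a common Borel subgroup.

Let $\Theta_1=\Theta(x_1)$. Then $\Theta\subseteq\Theta_1$, and hence $\Theta_1^0\subseteq\Theta^0$. The members of $\Pc$ that share a Borel subgroup with $P_1$ correspond to the parabolic subgroups of $P_1/U_{P_1}$ of type $(\Theta\cup\Theta^0)\cap(\Theta_1\cup\Theta_1^0)$. This type contains $\Theta_1^0$. So they correspond to the parabolic subgroups of a fixed type of $H_{P_1}/U_{P_1}$, and $H_{P_1}(\Zp)$ permutes them transitively.

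Choose $\gamma\in H_{P_1}(\Zp)$ with $\gamma P(\xt)\gamma^{-1}=P$. By Theorem~\ref{inertia}, $\gamma$ fixes $\xt_1$. Hence $\gamma\xt\in S_\infty^P$ specializes to $\xt_1$.

The assertion at level $K$ follows because $\A_\infty\to\A_K$ is closed.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T3}]
By Lemma~\ref{theta}(1), Propositions~\ref{struct} and~\ref{clos} apply to $S=\A_0^w$ and to $S=\mathcal N_b$. Proposition~\ref{struct} gives Theorem~\ref{T1}(2). Part (1) follows, because $\A_0^w$ is non-empty, smooth, quasi-affine and of pure dimension $\ell(w)$ by \cite{VW}, Theorems 2 and 3. Part (3) follows from Proposition~\ref{clos} and the description of $\overline{\A_0^w}$ in \cite{VW}, Theorem 2.

The first assertion of Theorem~\ref{T3} follows from \cite{VW}, Theorem 6, and the surjectivity of the finite morphism $\mathcal N_{b,K}^\pi\to\mathcal N_b$. The second is Proposition~\ref{clos}.
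\end{proof}

\subsection{The Siegel case as an example}
Let $G=\mathrm{GSp}_{2g}$. Then $\Delta=\{1,\dots,g\}$ and $\Delta_\mu=\{1,\dots,g-1\}$. If $x$ has $p$-rank $e$, then $\Theta(x)=\{e+1,\dots,g\}$ and $\Theta(x)^0=\{1,\dots,e-1\}$. Thus $P(\xt)$ is the stabilizer of a totally isotropic direct summand $N\subset\Lambda$ of rank $e$. Here $N$ corresponds to the multiplicative part of $\X$, and $N^\perp$ to its connected part.

The group $Z$ acts on the multiplicative part of the canonical lift through all scalars in $\Zp^\times$, and trivially on the \'etale part. So Theorem~\ref{inertia} says that
\begin{equation}\label{siegel}
\Gamma(\xt)=\{\gamma\in\mathrm{GSp}_{2g}(\Zp)\ ;\ (\gamma-1)\Lambda\subseteq N^\perp\}.
\end{equation}

\begin{proof}[Proof of Corollary \ref{C4}]
As $\A_n$ is normal, the level structure extends to a homomorphism $\Lambda/p^n\Lambda\to A[p^n]$ over $\A_n$. At a $k$-point it gives a surjection $\varphi$ onto $A[p^n](k)$ whose kernel is the reduction of $N^\perp$.

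This defines an equivariant map from the fiber over $x$ to the set of surjections in (1). Both sets are homogeneous under $\mathrm{GSp}_{2g}(\ZZ/p^n)$, and the stabilizers agree by \eqref{siegel}. This proves (1). Part (2) is Theorem~\ref{T1}, since isotropic flags lift from $\ZZ/p^n$ to $\Zp$.

On the ordinary stratum attached to $L$, the map $\varphi$ trivializes the \'etale quotient of $A[p^n]$. By (1), the resulting finite morphism to the Igusa covering of level $p^n$ of the ordinary locus is bijective on geometric points. That covering is irreducible over each connected component of $\A_0$ (\cite{FC}, Chapter V, Section 7). By (2), the closure of the stratum is $\{N\subseteq L\}$, and these closures cover the special fiber. This proves (3).
\end{proof}

\appendix
\section{Appendix on subgroups containing a unipotent radical}

For a relative root $\alpha$ we write $E_\alpha$ for the root subgroup. We use that a simply connected semisimple group over $\Fp$ has its group of $\Fp$-points generated by the $E_{\pm\alpha}(\Fp)$ with $\alpha$ simple (\cite{St}, Theorem 12.4). This applies to the groups $M_\Theta^{\der}$.

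\subsection{Incidence}

\begin{lemma}\label{inc}
Let $S$ be $\Fp$ or $\Zp$, and let $P$ and $P'$ be parabolic subgroups of $G_S$ with $U_P(S)\subseteq P'(S)$. Then $P$ and $P'$ contain a common Borel subgroup. If they have the same type, they are equal.
\end{lemma}

\begin{proof}
The schemes of parabolic subgroups are proper, so we may work over the fraction field of $S$. There $P$ and $P'$ contain a common maximal split torus, and they are defined by cocharacters $\lambda$ and $\lambda'$ of it. Each root subgroup of $U_P$ meets $U_P(S)$ non-trivially. Hence no root is positive on $\lambda$ and negative on $\lambda'$. So $\lambda$ and $\lambda'$ lie in a common closed Weyl chamber.
\end{proof}

\subsection{Subgroups of $G(\Fp)$}
For the unipotent radical of a Borel subgroup the next lemma is due to Tits. Subgroups containing an arbitrary unipotent radical are studied by Timmesfeld \cite{Ti}. We give a direct proof of the statement we need.

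\begin{lemma}\label{finite}
Let $\bar\Gamma\subseteq G(\Fp)$ be a subgroup containing $U_\mu(\Fp)$. There are disjoint, mutually orthogonal subsets $\Delta_0\subseteq\Delta_\mu$ and $\Delta_1\subseteq\Delta$ such that a conjugate of $\bar\Gamma$ is contained in $P_{\Delta_0\cup\Delta_1}(\Fp)$, contains $U_{P_{\Delta_0}}(\Fp)$, and contains $E_{\pm\alpha}(\Fp)$ for all $\alpha\in\Delta_1$.
\end{lemma}

\begin{proof}
Choose a minimal parabolic subgroup among those $P\subseteq P_\mu$ with $U_P(\Fp)\subseteq\bar\Gamma$. After conjugation, $P=P_{\Delta_0}=MU$ with $\Delta_0\subseteq\Delta_\mu$. Let $\Delta_1$ be the set of simple roots $\alpha$ that are orthogonal to $\Delta_0$ and satisfy $E_{-\alpha}(\Fp)\subseteq\bar\Gamma$. Put $Q=P_{\Delta_0\cup\Delta_1}$. We only have to show that $\bar\Gamma\subseteq Q(\Fp)$.

Suppose not. Choose $\gamma\in\bar\Gamma\setminus Q(\Fp)$ and an element $v$ of the relative Weyl group with $\gamma\in P(\Fp)\dot vP(\Fp)$, such that the length of $v$ is as small as possible. Then $v\ne1$, and $v$ is minimal in its double coset. Multiplying $\gamma$ on the left by an element of $U(\Fp)$, we may assume that $\gamma\in m\dot vP(\Fp)$ with $m\in M(\Fp)$. Then $\Gamma_1=m^{-1}\bar\Gamma m$ contains $U(\Fp)$ and $\dot vU(\Fp)\dot v^{-1}$.

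Let $\alpha$ be a simple root with $v^{-1}\alpha<0$. By the minimality of $v$ in its double coset, both $\alpha$ and $-v^{-1}\alpha$ are roots of $U$. So $\Gamma_1$ contains $E_{\pm\alpha}(\Fp)$, and hence a representative $\dot s$ of the reflection $s_\alpha$. It therefore contains the $\Fp$-points of $(\dot sU\dot s^{-1}\cap M)U$. This group is the unipotent radical of the parabolic subgroup $(\dot sP\dot s^{-1}\cap M)U\subseteq P$. By the minimality of $P$, we get $\dot sU\dot s^{-1}\cap M=1$.

If $\alpha$ were adjacent to some $\beta\in\Delta_0$, then $s_\alpha\beta$ would be a root of $U$, and $E_\beta$ would lie in this intersection. So $\alpha$ is orthogonal to $\Delta_0$. Then $m$ normalizes $E_{-\alpha}$, and thus $\alpha\in\Delta_1$. The element $m\dot s^{-1}m^{-1}\gamma$ now lies in $\bar\Gamma\setminus Q(\Fp)$ and in the double coset of $s_\alpha v$. This contradicts the choice of $v$.
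\end{proof}

\subsection{Subgroups of $G(\Zp)$}

\begin{lemma}\label{lift}
Let $\Theta$, $P$ and $H=H_P$ be as at the beginning of Section~\ref{S5}. Then $U_\mu\subseteq H$. If a closed subgroup $\Gamma\subseteq P(\Zp)$ contains $U_\mu(\Zp)$, and its reduction contains $H(\Fp)$, then $\Gamma\supseteq H(\Zp)$.
\end{lemma}

\begin{proof}
A root of $U_\mu$ is positive and its support is not contained in $\Theta^0$. So it is a root of $M_\Theta$ or of $U_P$, and $U_\mu\subseteq H$.

We claim that every root $\beta$ of $H$ is conjugate to a root of $U_\mu$ under the relative Weyl group $W_\Theta$ of $M_\Theta$. We may assume that $\langle\beta,\delta^\vee\rangle\ge0$ for all $\delta\in\Theta$. Then $\beta$ is positive, and its support contains every connected component of $\Theta$ that it meets or is adjacent to. The support also contains some $\alpha\notin\Theta^0$. Either $\alpha\notin\Delta_\mu$, or $\alpha$ lies in or is adjacent to a component of $\Theta$, and that component is not contained in $\Delta_\mu$. In both cases the support of $\beta$ is not contained in $\Delta_\mu$. This proves the claim.

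Now filter $\Gamma\cap H(\Zp)$ by congruence subgroups. The graded pieces are subgroups $\Gamma^{(0)}\subseteq H(\Fp)$ and $\Gamma^{(r)}\subseteq\Lie H_{\Fp}$ for $r\ge1$. They are normalized by the reduction of $\Gamma$, and hence by $H(\Fp)$, which contains representatives of $W_\Theta$. They contain $U_\mu(\Fp)$ and $\Lie U_{\mu,\Fp}$, respectively. By the claim, $\Gamma^{(0)}$ contains the $\Fp$-points of all root subgroups of $H$, so $\Gamma^{(0)}=H(\Fp)$. Likewise $\Gamma^{(r)}$ contains all root spaces.

It remains to treat the weight zero part of $\Lie H_{\Fp}$. Since $M_\Theta^{\der}$ is simply connected, it is spanned by the Galois traces $\operatorname{Tr}(c\,[e_a,e_{-a}])$. Here $a$ is an absolute simple root over some $\alpha\in\Theta$, the $e_{\pm a}$ are root vectors over the field of definition of $a$, and $c$ runs through that field. Let $\xi=\operatorname{Tr}(c\,e_a)$, and let $u\in E_{-\alpha}(\Fp)$ have linear term $\operatorname{Tr}(e_{-a})$. The weight zero component of $\operatorname{Ad}(u)\xi\in\Gamma^{(r)}$ is $-\operatorname{Tr}(c\,[e_a,e_{-a}])$.

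Hence $\Gamma^{(r)}=\Lie H_{\Fp}$ for all $r\ge1$. As $\Gamma$ is closed, it contains $H(\Zp)$.
\end{proof}

\end{document}
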